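\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Open Problem}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\sL}{\mathsf L}
\newcommand{\hs}[1]{|#1|_{S_2}}
\newcommand{\op}[1]{|#1|_{S_\infty}}
\DeclareMathOperator{\tr}{tr}

\title{Tuning-free learning of hidden state LTI models of unknown order at the parametric rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the order $d_0$ and a minimal realization of a stable linear system with $r$ inputs and $p$ outputs from one noisy trajectory of length $N$. Our algorithm needs only the data and a confidence level $\delta$. Let $\phi$ be the noise level and $\xi$ the $d_0$-th singular value of the Hankel matrix of horizon $d_0+1$. Once $N\gtrsim d_0(p+r+\log(d_0/\delta))(1+\phi^2/\xi^2)$, the algorithm finds the order and estimates the transition matrix, up to similarity, with Frobenius error of order $(\phi/\xi)\sqrt{(d_0(p+r)+\log(1/\delta))/N}$.

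This improves the rate of Djehiche and Mazhar by a factor $d_0$, removes their three tuning parameters, and settles their open problem on the sample size with $d_0$ in place of the requested $d_0^2$. The result holds at any horizon, and the error bound contains neither a power nor a logarithm of the horizon. Lower bounds show that the rate is minimax optimal when $p+r\ge3$, and that the sample size for order recovery at a given horizon is optimal when $p\simeq r$.
\end{abstract}

\section{Introduction}

Model-based control starts from a state space model, which often has to be learned from a single input/output experiment. The state is hidden and its dimension is unknown. One then wants to know how long the experiment must be to reveal that dimension, and how accurate the resulting model is.

A system of order $d_0$ with $r$ inputs and $p$ outputs has $d_0(p+r)$ free parameters, which suggests an error of order $\sqrt{d_0(p+r)/N}$. The available finite sample bounds for realizations are larger by polynomial factors. They pass through a norm of the error on a Hankel matrix, where each Markov parameter is counted many times. They also assume prior knowledge of the system. We remove both limitations.

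\subsection{Problem statement and preliminaries}

Consider the linear time invariant (LTI) system
\begin{equation}\label{lti}
x_{t+1}=A_0x_t+B_0u_t+w_t,\qquad y_t=C_0x_t+v_t,\qquad x_0=0,
\end{equation}
where $u_t\sim\mathcal N(0,\sigma_u^2I_r)$, $w_t\sim\mathcal N(0,\sigma_w^2I_{d_0})$ and $v_t\sim\mathcal N(0,\sigma_v^2I_p)$ are all independent. The realization $(A_0,B_0,C_0)$ is minimal, $d_0\ge1$, and the spectral radius of $A_0$ is less than one. The experimenter chooses $\sigma_u$, so we divide all signals by it and take $\sigma_u=1$. Everything else is unknown.

We observe $u_t$ and $Y_t:=y_{t+1}$ for $0\le t<N$. Signals vanish at negative times. Put
\[
g_k=C_0A_0^kB_0,\qquad g(z)=\sum_{k\ge0}g_kz^k,\qquad h(z)=\sum_{k\ge0}C_0A_0^kz^k ,
\]
and write $(gu)_t=\sum_kg_ku_{t-k}$. Then $Y=gu+\varepsilon$, where $\varepsilon$ is a centred Gaussian sequence independent of $u$. Its covariance operator is at most $\nu^2I$ with $\nu=\sigma_w\|h\|_\infty+\sigma_v$, where $\|\cdot\|_\infty$ is the supremum of the operator norm on the unit circle. Our noise level is
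\[
\phi_m=\nu+\min_{\deg g'<m}\|g-g'\|_\infty\le\nu+\|g\|_\infty ,
\]
the minimum being over matrix polynomials. It is nonincreasing in $m$.

For a horizon $T$ let
\[
H_T=(g_{i+j})_{0\le i,j<T},\qquad \xi_T=s_{d_0}(H_T),\qquad \ell_T=p+r+\log(T/\delta),
\]
where $s_i$ is the $i$-th largest singular value and $\delta\in(0,1/2)$. A minimal realization $(A,B,C)$ gives $H_T=\cO_T\cC_T$, where $\cO_T$ has block rows $CA^k$ and $\cC_T$ has block columns $A^kB$, $k<T$. We have $\xi_T>0$ whenever $T\ge d_0$. If $\xi_T>0$, the \emph{balanced realization} $\bar\cM_T=(\bar A,\bar B,\bar C)$ is one for which $\cO_T^*\cO_T=\cC_T\cC_T^*$ is the diagonal matrix of the nonzero singular values of $H_T$.

A realization is identifiable only up to similarity. For an estimate $\hat\cM=(\hat A,\hat B,\hat C)$ we therefore use the loss
\[
\mathcal L_\xi(\hat\cM,\bar\cM_T)=\inf_{\det S\ne0}\Big\{\xi\hs{S^{-1}\hat AS-\bar A}+\sqrt\xi\,\hs{S^{-1}\hat B-\bar B}+\sqrt\xi\,\hs{\hat CS-\bar C}\Big\},
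\]
which is infinite if the dimensions differ. The weights give the three terms the same units, and $\mathcal L_1$ is the loss $\mathcal L_2^{\cM}$ of \cite{DM}.

\subsection*{Frequently used notation}

The Frobenius and operator norms are $\hs\cdot$ and $\op\cdot$. The letter $c$ and the symbols $\lesssim$, $\simeq$ refer to absolute constants.

Functions on the unit circle are series $F=\sum_{k\in\mathbb Z}F_kz^k$ with real matrix coefficients, and $\|F\|_2^2=\sum_k\hs{F_k}^2$. Their pointwise adjoint and transpose are $F^*$ and $F^\top$. The projection $P_+$ keeps the powers $k\ge0$, and $P_-=I-P_+$. The Hardy space $\cH_2$ is the range of $P_+$, and $\cH_\infty$ consists of its bounded elements. The orthogonal projection on a subspace $K$ is $P_K$. Operators on vector functions act on matrix functions column by column.

The left shift is $\sL F=P_+(z^{-1}F)$. The Hankel operator $\Gamma(F)=(F_{i+j})_{i,j\ge0}$ has block columns $\sL^jF$ and norm at most $\|F\|_\infty$. The de la Vall\'ee Poussin operator $V_m$ multiplies $F_k$ by $\min\{1,(2-|k|/m)_+\}$ and satisfies $\|V_mF\|_\infty\le3\|F\|_\infty$.

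We use four classical facts; see \cite{Peller,Glover} for the first three.
\begin{itemize}
\item[(F1)] (Beurling--Lax.) Call a finite dimensional $\sL$-invariant subspace $K$ of vector valued $\cH_2$ a \emph{model space}. Then $K=\cH_2\ominus\Theta\cH_2$ for a square rational $\Theta\in\cH_\infty$ that is unitary on the circle, its \emph{inner function}. For $x\in\cH_2$ we have $\|P_Kx\|_2=\|P_-(\Theta^*x)\|_2$ and $\|(I-P_K)x\|_2=\|P_+(\Theta^*x)\|_2$.
\item[(F2)] (Nehari--Page.) For bounded $F$, $\min_{X\in\cH_\infty}\|F-X\|_\infty$ equals the norm of $x\mapsto P_-(Fx)$ on $\cH_2$.
\item[(F3)] (Adamjan--Arov--Krein, Glover.) For rational $F\in\cH_\infty$ and any $d$, one can compute a rational $F^{\rm H}\in\cH_\infty$ such that $\Gamma(F^{\rm H})$ has rank at most $d$ and $\op{\Gamma(F-F^{\rm H})}=s_{d+1}(\Gamma(F))$.
\item[(F4)] For closed subspaces, $\op{P_K-P_{K'}}$ is the larger of $\op{(I-P_K)P_{K'}}$ and $\op{(I-P_{K'})P_K}$. These two numbers agree if the dimensions are finite and equal. If $\op{P_K-P_{K'}}<1$, the dimensions are equal.
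\end{itemize}

\subsection{Related literature}

We omit lower order terms, and write $\xi$ for the smallest relevant Hankel singular value in each paper.
\begin{itemize}
\item \textit{Known order.} Oymak and Ozay \cite{OO} analysed the Ho--Kalman algorithm on one trajectory, and He et al.\ \cite{HZ} treated more general subspace methods. Lee \cite{Lee} bounded the error on $A$ by
\[
\frac{\|g\|_\infty}{\xi}\,\frac\sigma\xi\sqrt{\frac{d_0T\ell_T}N}\qquad\text{for }N\gtrsim\frac{\sigma^2T\ell_T}{\xi^2},
\]
provided $T$ exceeds the memory of the system. Here $\sigma=\sigma_v$ without process noise, and $\sigma$ grows with $T$ otherwise. He estimated the Markov parameters at the parametric rate up to logarithms, and asked whether the factor $\sqrt T$ for the matrices can also be made logarithmic. Weighted null space fitting \cite{HQH} is asymptotically efficient under an admissible canonical parametrization.

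\item \textit{Unknown order, penalized regression.} Sarkar et al.\ \cite{SRD} select an approximating model from the data, and Sun et al.\ \cite{SOF} use a nuclear norm penalty with many trajectories. Djehiche and Mazhar \cite[Theorem 2.5]{DM} recover the exact order from one trajectory. They need a bound $T_0>d_0$, a bound on the noise level $\phi$, and a threshold $\xi\le s_{d_0}^2(\bar\cO^+)/5$, where $\bar\cO^+$ is the balanced $\cO_{d_0+1}$ without its last block row. Their error on $A$ is
\begin{equation}\label{dm}
\frac{(1+\op{\bar A})\,\phi}{s_{d_0}^2(\bar\cO^+)}\sqrt{\frac{d_0^3\ell_{d_0}}N}\qquad\text{for }N\gtrsim\frac{\phi^2d_0T_0^2\ell_{T_0}}{\xi^2}.
\end{equation}
They ask whether $N\gtrsim\phi^2d_0^2\ell_{T_0}/\xi^2$ suffices (Open Problem 2.2), and whether the three inputs can be dispensed with (Remark 2.3).

\item \textit{Unknown order, thresholding.} Zheng, Jedra and Proutiere \cite[Theorem 5.3]{ZJP} assume no process noise and known bounds $T>d_0$ and $\beta\ge\|g\|_\infty$. For $\sigma_v\lesssim\beta$, and with $D_T=T(pT+r+\log(1/\delta))$, they recover the order and bound the error on $A$ by
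\[
\frac{\op{H_T}}\xi\,\frac\beta\xi\sqrt{\frac{d_0D_T}N}\qquad\text{for }N\gtrsim\frac{\beta^2D_T}{\xi^2}.
\]
They leave lower bounds open.
\end{itemize}

\subsection{Main contributions}

Our main result is Theorem \ref{main}. At any horizon $T$, the order is recovered and the error on $A$ is at most a constant times
\[
\frac\phi{\xi_T}\sqrt{\frac{d_0(p+r)+\log(1/\delta)}N}\qquad\text{for }N\gtrsim T\ell_T\Big(1+\frac{\phi^2}{\xi_T^2}\Big).
\]
The horizon, its logarithm and the conditioning factors in the three bounds above have disappeared from the error. The order estimate adapts to the best horizon. With the default horizon $\hat d+1$ no prior information is used, which answers both questions of \cite{DM} (Corollary \ref{cor}). Theorem \ref{lower} gives the lower bounds.

The proof has three ingredients. A self-normalized bound gives a data-driven threshold (Theorem \ref{prob}). An iteration of convex programs turns a uniform error bound into a parametric $\cH_2$ bound (Theorem \ref{refine}). An exact identity converts the $\cH_2$ error into the error on the matrices (Theorem \ref{identity}).

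Several ideas are borrowed. Hankel errors are bounded through random trigonometric polynomials in \cite{DM,Lee,SOF}, and singular values are thresholded in \cite{DM,ZJP}. Correlation estimates are classical, and our preliminary fit resembles the Dantzig selector \cite{CT}. Inner functions are a standard parametrization in rational $\cH_2$ approximation \cite{FO}. Alternating a tangent space projection with a return to the model is familiar from low rank Hankel recovery \cite{CWW}. Lemma \ref{retract}(c) is an elementary case of the Peller--Khrushchev principle that the antianalytic part of a unitary function controls its analytic part \cite{Peller}.

\section{Main results}

\subsection{Algorithmic details}

The algorithm uses two large absolute constants $c_0,c_1$, fixed in Appendix \ref{appA}, and $\theta=1/20$. Let $n=\lfloor N/4\rfloor$, and let $m$ be the largest integer with $c_0m\ell_m\le n$. We assume $m\ge1$, and from now on
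\[
\phi:=\phi_m .
\]
If $N\ge cT\ell_T$ then $m\ge2T$, so $\phi\le\nu+\|\sum_{k\ge2T-1}g_kz^k\|_\infty$. The right side is the noise level of \cite{DM} at horizon $T$, where $\sigma_v/\sigma_u$ is written as $1$.

Let $\cI_1=\{0,\dots,n-1\}$ and $\cI_2=\{2n,\dots,3n-1\}$. For a signal $Z$ put
\[
R^{(i)}_k(Z)=\frac1n\sum_{t\in\cI_i}Z_{t+k}u_t^*,\qquad R^{(i)}(Z)=\sum_kR^{(i)}_k(Z)z^k .
\]

\paragraph{Algorithm 1.} The input is the trajectory, $\delta$, and optionally a horizon $T$.
\begin{enumerate}
\item \textit{Markov parameters.} Compute
\[
\tilde g\in\arg\min_{\deg g'<m}\|V_mR^{(1)}(Y-g'u)\|_\infty .
\]
Set $Z=Y-\tilde gu$, and for $0\le k<n$ set $\hat f_k=R_k^{(2)}(Z)$ and $\hat g_k=\tilde g_k+\hat f_k$.

\item \textit{Order.} For $1\le L\le m$, let $\hat H_L=(\hat g_{i+j})_{0\le i,j<L}$ and $\zeta_t(z)=\sum_{k=0}^{2L-1}Z_{t+k}z^k$. Let $\hat\psi_L$ be the operator norm of the lower triangular block Toeplitz matrix $(\hat f_{k-i})_{0\le i\le k<2L}$. Set
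\[
\hat\sigma_L^2=\max_{z^{16L}=1}\Big|\frac1{nL}\sum_{t\in\cI_2}\zeta_t(z)\zeta_t(z)^*\Big|_{S_\infty},\qquad
\hat\eta_L=c_1(\hat\sigma_L+\hat\psi_L)\sqrt{\frac{L\ell_L}n},
\]
and $\hat d=\max_{L\le m}\#\{i:s_i(\hat H_L)>\hat\eta_L\}$.

\item \textit{Initialization.} If no horizon was given, take $T=\hat d+1$. Put $\rho=e^{-1/T}$ and $\hat G=\sum_{k<n}\rho^k\hat g_kz^k$. Compute $\hat G^{\rm H}$ by (F3) with $d=\hat d$. Let $K_0$ and $K_0'$ be the ranges of $\Gamma(\hat G^{\rm H})$ and of its transpose, with inner functions $\Theta_0$ and $\Theta_0'$.

\item \textit{Refinement.} For $F\in\cH_2$ define $\mathcal R(F)=\cH_2\ominus\Psi\cH_2$, where $\Psi$ solves
\begin{equation}\label{program}
\min\big\{\|P_+(\Psi^*F)\|_2:\ \Psi=\Theta_0+D,\ D\text{ a polynomial},\ \deg D<2n,\ \|D\|_\infty\le\theta\big\}.
\end{equation}
Define $\mathcal R'$ in the same way from $\Theta_0'$. Start from $F^{(0)}=\hat G$. For $j=1,\dots,J:=\lceil\log_2n\rceil$, let $K_j=\mathcal R(F^{(j-1)})$ and $K_j'=\mathcal R'((F^{(j-1)})^\top)$, with inner functions $\Theta_j$ and $\Phi_j^\top$, and set
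\[
F^{(j)}=\hat G-\Theta_jP_+(\Theta_j^*\hat G\Phi_j^*)\Phi_j .
\]

\item \textit{Realization.} Let $U$ be an isometry from a Euclidean space onto $K_J$. Return $\hat d$ and
\begin{equation}\label{output}
\hat A=\rho^{-1}U^*\sL U,\qquad\hat B=U^*\hat G,\qquad\hat Cx=(Ux)(0),
\end{equation}
where $U^*$ is the Hilbert space adjoint.
\end{enumerate}

The preliminary fit in Step 1 keeps the first $m$ Markov parameters out of the noise level. The discount in Step 3 limits the effective horizon to $T$ while preserving the rank and the shift structure of the infinite Hankel matrix. In Step 4, the constraint keeps the dimension fixed, and $F^{(j)}$ is the projection of $\hat G$ on an estimated tangent space to the systems of order $\hat d$.

By the bounded real lemma, Step 1 and \eqref{program} are semidefinite programs. The inner function of $\mathcal R(F)$ is the inner factor of the rational function $\Psi$. The algorithm thus consists of $O(\log N)$ convex programs and standard matrix computations, all of size polynomial in $N,p,r$. As in \cite{DM}, we treat these computations as exact.

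\subsection{Probabilistic results}

For a fixed horizon $T$, write
\[
G(z)=g(\rho z),\qquad E=\hat G-G,\qquad\tau=\Big\|\sum_{k\ge n}\rho^kg_kz^k\Big\|_2 .
\]

\begin{theorem}\label{prob}
\begin{itemize}
\item[(i)] With probability at least $1-\delta/2$, for all $L\le m$,
\[
\op{\hat H_L-H_L}\le\hat\eta_L\lesssim\phi\sqrt{L\ell_L/n}.
\]
\item[(ii)] Fix $T\le m$ and a $q$-dimensional space $\cT$ of $p\times r$ functions in $\cH_2$. Then $\tau\le\phi\sqrt p/n$, and with probability at least $1-\delta/2$,
\[
\|E\|_\infty\lesssim\phi\sqrt{\frac{T\ell_T}n},\qquad\|P_\cT E\|_2\lesssim\phi\sqrt{\frac{q+\log(1/\delta)}n}+\tau .
\]
\end{itemize}
\end{theorem}

Part (i) gives an observable error bound without estimating $\phi$. The proof is in Appendix \ref{appA}.

\subsection{Estimation guarantees for the refinement}

This subsection is deterministic. The operator $\Gamma=\Gamma(G)$ has rank $d_0$; put $s=s_{d_0}(\Gamma)$. Let $K$ and $K'$ be the ranges of $\Gamma$ and of its transpose, with inner functions $\Theta$ and $\Phi^\top$. Among $p\times r$ functions, define
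\begin{equation}\label{tangent}
\cT=\cH_2\ominus\Theta\cH_2\Phi=(\cH_2\ominus\Theta\cH_2)\oplus\Theta(\cH_2\ominus\cH_2\Phi).
\end{equation}
Its dimension is $d_0r+d_0p$, and $\|P_\cT E\|_2=\|P_-(\Theta^*E\Phi^*)\|_2$.

\begin{theorem}\label{refine}
Suppose that $\hat d=d_0$ and $\eta:=\|E\|_\infty\le s/120$. Then $\dim K_J=d_0$, $\op{P_{K_J}-P_K}\le1/10$, and
\[
\|P_{K_J}\hat G-G\|_2\le8\|P_\cT E\|_2+9\tau+7\cdot2^{-J}\|E\|_2 .
\]
\end{theorem}

Up to negligible terms, only the noise in a fixed space of dimension $d_0(p+r)$ matters. There is no remainder of order $\eta^2/s$. This is why the parametric rate holds at the same sample size as order recovery. We first analyse the map $\mathcal R$.

\begin{lemma}\label{retract}
Under the assumptions of Theorem \ref{refine}, let $F\in\cH_2$, $\tilde K=\mathcal R(F)$ and $a=\|(I-P_{\tilde K})G\|_2$. Then:
\begin{itemize}
\item[(a)] $\tilde K$ is a model space of dimension $d_0$, and $\op{P_{\tilde K}-P_K}\le2\theta$;
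\item[(b)] $a\le3\|F-G\|_2+\tau$;
\item[(c)] the inner function $\tilde\Theta$ of $\tilde K$ satisfies $\|\tilde\Theta-\Theta Q\|_2\le3a/s$ for a constant matrix $Q$ with $\op Q\le1$.
\end{itemize}
The same holds for $\mathcal R'$, with $G^\top,K',\Phi^\top$ in place of $G,K,\Theta$.
\end{lemma}

\begin{proof}
(a) By Weyl's inequality and (F3), $\op{\Gamma(\hat G^{\rm H})-\Gamma}\le2\eta<s$, so $\dim K_0=d_0$. Each $x\in K$ equals $\Gamma y$ with $\|y\|_2\le\|x\|_2/s$, and so lies within $2\eta\|x\|_2/s$ of $K_0$. By (F4),
\begin{equation}\label{pilot}
\op{P_K-P_{K_0}}\le2\eta/s\le\theta/3 .
\end{equation}
Let $\Psi$ solve \eqref{program}. For $x\in\cH_2$ we have $\|\Psi x-\Theta_0x\|_2\le\theta\|x\|_2$ and $\|\Psi x\|_2\ge(1-\theta)\|x\|_2$. Hence $\Psi\cH_2$ is closed, and (F4) applied to $\Psi\cH_2$ and $\Theta_0\cH_2$ gives $\op{P_{\tilde K}-P_{K_0}}\le\theta/(1-\theta)$. Together with \eqref{pilot}, this gives the bound and the dimension. Since $\Psi\cH_2$ is invariant under multiplication by $z$, $\tilde K$ is invariant under $\sL$.

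(b) By (F1), the map $x\mapsto P_-(\Theta^*\Theta_0x)$ has norm $\op{P_K(I-P_{K_0})}\le\theta/3$. By (F2) there is $X\in\cH_\infty$ such that $D_0=\Theta X-\Theta_0$ satisfies $\|D_0\|_\infty\le\theta/3$. Thus $\Psi_1=\Theta_0+V_nD_0$ is feasible in \eqref{program}.

The difference $\Psi_1-\Theta X=V_nD_0-D_0$ contains only powers above $n$ and has supremum norm at most $4\theta/3$. Also $P_+((\Theta X)^*G)=0$, because the columns of $G$ lie in $K$. Therefore $\|P_+(\Psi_1^*G)\|_2\le4\theta\tau/3$. Feasible points have supremum norm at most $1+\theta$, so the optimality of $\Psi$ gives
\[
\|P_+(\Psi^*G)\|_2\le\|P_+(\Psi_1^*F)\|_2+(1+\theta)\|F-G\|_2\le\tfrac43\theta\tau+2(1+\theta)\|F-G\|_2 .
\]
Since $\tilde\Theta\cH_2=\Psi\cH_2$, we have $\tilde\Theta=\Psi W$ with $W\in\cH_2$, and $\|W\|_\infty\le1/(1-\theta)$. Consequently
\[
a=\|P_+(\tilde\Theta^*G)\|_2=\|P_+(W^*P_+(\Psi^*G))\|_2\le\frac{\|P_+(\Psi^*G)\|_2}{1-\theta}\le3\|F-G\|_2+\tau .
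\]

(c) Split the unitary function $f=\Theta^*\tilde\Theta$ as $f_-+Q+f_+$, according to negative, zero and positive powers. Then $\op Q\le1$ and $\|\tilde\Theta-\Theta Q\|_2^2=\|f_-\|_2^2+\|f_+\|_2^2$. The coefficients of $\Gamma^*\tilde\Theta$ are the transposes of those of $P_+(\tilde\Theta^*G)$, so
\[
\|f_-\|_2=\|P_K\tilde\Theta\|_2\le\|\Gamma^*\tilde\Theta\|_2/s=a/s .
\]
Let $x=z^{-1}f_+\in\cH_2$. From $f^*f_+=I-f^*Q-f^*f_-$ we get
\[
P_+(f^*x)=-z^{-1}f_-^*Q-P_+(z^{-1}f^*f_-),
\]
whose norm is at most $2\|f_-\|_2$. By (a), $\|P_-(f^*x)\|_2=\|P_{\tilde K}\Theta x\|_2\le2\theta\|x\|_2$. Since $\|f^*x\|_2=\|x\|_2=\|f_+\|_2$, it follows that $(1-4\theta^2)\|f_+\|_2^2\le4\|f_-\|_2^2$. This proves (c).

The assumptions are invariant under transposition, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refine}]
Put $\Delta_j=\|F^{(j)}-G\|_2$ and $b_j=3\Delta_{j-1}+\tau$. Multiplying $F^{(j)}-G$ by unitary functions gives
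\begin{equation}\label{split}
\Theta_j^*(F^{(j)}-G)\Phi_j^*=P_-(\Theta_j^*E\Phi_j^*)-P_+(\Theta_j^*G\Phi_j^*).
\end{equation}

Let $X=P_+(\Theta_j^*G)$, so that $\|X\|_2\le b_j$ by Lemma \ref{retract}(b). The rows of $X$ are linear combinations of left shifts of rows of $G$. The columns of $X^\top$ therefore lie in $K'$, and Lemma \ref{retract}(a) yields
\[
\|P_+(\Theta_j^*G\Phi_j^*)\|_2=\|P_+(X\Phi_j^*)\|_2=\|(I-P_{K_j'})X^\top\|_2\le2\theta b_j .
\]

By Lemma \ref{retract}(b) and (c), there are constant contractions $Q,Q'$ such that $\|\Theta_j-\Theta Q\|_2$ and $\|\Phi_j-Q'\Phi\|_2$ are at most $3b_j/s$. Write
\[
\Theta_j^*E\Phi_j^*=Q^*\Theta^*E\Phi^*Q'^*+(\Theta_j-\Theta Q)^*E\Phi_j^*+Q^*\Theta^*E(\Phi_j-Q'\Phi)^* .
\]
Multiplication by constant matrices commutes with $P_-$. Hence
\[
\|P_-(\Theta_j^*E\Phi_j^*)\|_2\le\|P_\cT E\|_2+6\eta b_j/s\le\|P_\cT E\|_2+\theta b_j .
\]

Now \eqref{split} gives $\Delta_j\le\|P_\cT E\|_2+3\theta b_j\le\|P_\cT E\|_2+\tau+\Delta_{j-1}/2$. By induction,
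\[
\Delta_j\le2\|P_\cT E\|_2+2\tau+2^{-j}\|E\|_2 .
\]
Finally $P_{K_J}\hat G=P_{K_J}F^{(J)}$, so $\|P_{K_J}\hat G-G\|_2\le\Delta_J+b_J$, which is at most the stated bound. The other assertions are Lemma \ref{retract}(a).
\end{proof}

\subsection{Error control for the realization}

Let $(A,B,C)$ be any minimal realization of $g$. Define $\cO x=\sum_{k\ge0}C(\rho A)^kx\,z^k$ and $\cC=[B,\rho AB,(\rho A)^2B,\dots]$. The range of $\cO$ is $K$.

\begin{theorem}\label{identity}
Let $U$ be an isometry onto any model space. Define $(\hat A,\hat B,\hat C)$ by \eqref{output}, and let $S=U^*\cO$. Then $UU^*\hat G=\sum_k\rho^k\hat C\hat A^k\hat Bz^k$, and
\[
\rho^2\hs{(\hat AS-SA)\cC}^2+\hs{\hat B-SB}^2+\hs{(\hat CS-C)\cC}^2=\|UU^*\hat G-G\|_2^2 .
\]
\end{theorem}

This identity replaces the perturbation bounds for the Ho--Kalman algorithm. Its right side counts each Markov parameter once.

\begin{proof}
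Invariance gives $\sL U=\rho U\hat A$, and hence the first claim. Put $X_k=(I-UU^*)\sL^kG$. We have $\sL^kG=\cO(\rho A)^kB$ and $\sL\cO=\rho\cO A$. It follows that
\[
X_k(0)=(C-\hat CS)(\rho A)^kB,\qquad U^*\sL X_k=\rho(SA-\hat AS)(\rho A)^kB,
\]
and, by invariance, $(I-UU^*)\sL X_k=X_{k+1}$. By Pythagoras' theorem,
\[
\|X_k\|_2^2=\hs{X_k(0)}^2+\hs{U^*\sL X_k}^2+\|X_{k+1}\|_2^2 .
\]
Sum over $k\ge0$, noting that $X_k\to0$. The first and third terms of the identity then add up to $\|(I-UU^*)G\|_2^2$. The second term is $\|UU^*(\hat G-G)\|_2^2$. These are the squared norms of the two orthogonal components of $UU^*\hat G-G$.
\end{proof}

\subsection{Non-asymptotic guarantees for Algorithm 1}

Set
\[
\lambda_N=\phi\sqrt{\frac{d_0(p+r)+\log(1/\delta)}N}.
\]

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $\delta\in(0,1/2)$, let $T$ satisfy $\xi_T>0$, and suppose that
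\begin{equation}\label{burn}
N\ge c\,T\ell_T\big(1+\phi^2/\xi_T^2\big).
\end{equation}
Then, with probability at least $1-\delta$, Algorithm 1 with horizon $T$ satisfies the following.
\begin{itemize}
\item The order is recovered: $\hat d=d_0$.
\item The Markov parameters satisfy $\sum_{k\ge0}e^{-2k/T}\hs{\hat C\hat A^k\hat B-g_k}^2\lesssim\lambda_N^2$.
\item For every minimal realization $(A,B,C)$ there is an invertible $S$ with
\begin{equation}\label{invariant}
\hs{\cO_T(S^{-1}\hat AS-A)\cC_T}+\hs{\cO_T(S^{-1}\hat B-B)}+\hs{(\hat CS-C)\cC_T}\lesssim\lambda_N .
\end{equation}
In particular, $\mathcal L_{\xi_T}(\hat\cM,\bar\cM_T)\lesssim\lambda_N$.
\end{itemize}
\end{theorem}

The estimate $\hat d$ does not depend on $T$, so the order is found as soon as \eqref{burn} holds for some horizon. Horizons smaller than $d_0$ are allowed.

\begin{proof}
For large $c$, \eqref{burn} implies $T\le m$. We work on the two events of Theorem \ref{prob}, with $\cT$ given by \eqref{tangent}.

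By Weyl's inequality, $s_{d_0+1}(\hat H_L)\le\hat\eta_L$ for all $L\le m$, so $\hat d\le d_0$. By \eqref{burn}, $2\hat\eta_T<\xi_T$. Hence $s_{d_0}(\hat H_T)>\hat\eta_T$ and $\hat d=d_0$.

The leading $T\times T$ block section of $\Gamma$ is $H_T$ multiplied on both sides by diagonal matrices with entries at least $1/e$. Thus $s\ge e^{-2}\xi_T$, and \eqref{burn} gives $\|E\|_\infty\le s/120$. Moreover $\|E\|_2\le\sqrt p\,\|E\|_\infty\lesssim\phi\sqrt p$, so $\tau+2^{-J}\|E\|_2\lesssim\phi\sqrt p/n\lesssim\lambda_N$. Theorem \ref{refine} now gives
\[
\|P_{K_J}\hat G-G\|_2\lesssim\lambda_N ,
\]
which is the second assertion.

Let $S=U^*\cO$. Since $\op{P_{K_J}-P_K}\le1/10$,
\[
|Sx|_2=\|P_{K_J}\cO x\|_2\ge\tfrac9{10}\|\cO x\|_2\ge\tfrac14|\cO_Tx|_2 .
\]
So $S$ is invertible and $\op{\cO_TS^{-1}}\le4$. Also $\rho\ge1/e$, and $\hs{M\cC_T}\le e\hs{M\cC}$ for every $M$. Theorem \ref{identity} therefore gives \eqref{invariant}. For the balanced realization, the smallest singular values of $\cO_T$ and $\cC_T$ equal $\sqrt{\xi_T}$, which gives the last assertion.
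\end{proof}

\begin{corollary}\label{cor}
Run Algorithm 1 with the data and $\delta$ only, and let $\xi=\xi_{d_0+1}$. If $N\ge c\,d_0\ell_{d_0}(1+\phi^2/\xi^2)$, then with probability at least $1-\delta$ we have $\hat d=d_0$ and, for some invertible $S$,
\[
\hs{S^{-1}\hat AS-\bar A}\lesssim\frac{\lambda_N}\xi,\qquad
\hs{S^{-1}\hat B-\bar B}+\hs{\hat CS-\bar C}\lesssim\frac{\lambda_N}{\sqrt\xi},
\]
where $(\bar A,\bar B,\bar C)=\bar\cM_{d_0+1}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $T=d_0+1$. On its event, this is the default horizon.
\end{proof}

Since $\xi_{d_0+1}\ge s_{d_0}^2(\bar\cO^+)$, the corollary improves the error in \eqref{dm} by at least a factor of order $d_0(1+\op{\bar A})$, and the leading term of the sample size by a factor $T_0^2$.

\begin{remark}
As in the loss and the open problem of \cite{DM}, our $S$ is a general invertible matrix. The Ho--Kalman analyses in \cite{DM,Lee,ZJP} produce an orthogonal one, which we do not claim. Our proofs also use the Gaussian law in \eqref{lti}; we do not treat sub-Gaussian noise.
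\end{remark}

\subsection{Lower bounds}

Let $\mathcal S(T,\xi,\nu)$ be the class of systems \eqref{lti} with $\sigma_w=0$, $\sigma_v=\nu$, $\|g\|_\infty\le\nu$ and $\xi_T\ge\xi>0$. On this class, $\nu\le\phi\le2\nu$.

\begin{theorem}\label{lower}
There is an absolute constant $c'>0$ such that the following holds for $\delta\le1/8$.
\begin{itemize}
\item[(i)] Let $T\ge8$, $1\le d\le T/2$ and $\xi\le c'\nu/(T\ell_T)$. If an estimator finds the order with probability at least $1-\delta$ for every system of order $d$ or $d+2$ in $\mathcal S(T,\xi,\nu)$, then
\[
N\ge c'\,T\big(\sqrt{pr}+\log(T/\delta)\big)\nu^2/\xi^2 .
\]
\item[(ii)] Let $p+r\ge3$, $1\le d\le T$ and $\xi\le\nu/2$. For all sufficiently large $N$ and every estimator $\hat\cM$, some system of order $d$ in $\mathcal S(T,\xi,\nu)$ satisfies
\[
\mathbb P\bigg(\mathcal L_\xi(\hat\cM,\bar\cM_T)\ge c'\nu\sqrt{\frac{d(p+r)+\log(1/\delta)}N}\bigg)>\delta .
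\]
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{appB}. Part (ii) matches the error in Theorem \ref{main} up to an absolute constant. Part (i) matches \eqref{burn} when $p\simeq r$, including the logarithm. With $T=2d$, it shows that a sample size linear in the order is necessary.

Part (i) also shows that $T$ must multiply $\log(1/\delta)$. The condition displayed in \cite{ZJP} is additive in these quantities when $\sigma_v\gg\beta\sqrt T$, which is why we quoted it only for $\sigma_v\lesssim\beta$. Two cases are not settled by our bounds.

\begin{problem}
What is the sample complexity of order recovery when $p$ and $r$ are of different orders? What is the minimax dependence of $\mathcal L_\xi$ on $d_0$ when $p=r=1$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{APS} Y. Abbasi-Yadkori, D. P\'al and C. Szepesv\'ari. Improved algorithms for linear stochastic bandits. NeurIPS, 2011.
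\bibitem{Ad} R. Adamczak. A note on the Hanson--Wright inequality for random vectors with dependencies. \emph{Electron. Commun. Probab.} 20, 2015.
\bibitem{CWW} J.-F. Cai, T. Wang and K. Wei. Fast and provable algorithms for spectrally sparse signal reconstruction via low-rank Hankel matrix completion. \emph{Appl. Comput. Harmon. Anal.} 46, 2019.
\bibitem{CT} E. Cand\`es and T. Tao. The Dantzig selector: statistical estimation when $p$ is much larger than $n$. \emph{Ann. Statist.} 35, 2007.
\bibitem{CW} A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. \emph{Math. Res. Lett.} 8, 2001.
\bibitem{DM} B. Djehiche and O. Mazhar. Efficient learning of hidden state LTI state space models of unknown order. arXiv:2202.01625, 2022.
\bibitem{FO} P. Fulcheri and M. Olivi. Matrix rational $H_2$ approximation: a gradient algorithm based on Schur analysis. \emph{SIAM J. Control Optim.} 36, 1998.
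\bibitem{Glover} K. Glover. All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds. \emph{Internat. J. Control} 39, 1984.
\bibitem{HQH} J. He, S. J. Qin and H. Hjalmarsson. Bridging the prediction error method and subspace identification: a weighted null space fitting method. arXiv:2510.02529, 2025.
\bibitem{HZ} J. He, I. Ziemann, C. R. Rojas, S. J. Qin and H. Hjalmarsson. Finite sample analysis of open-loop subspace identification methods. arXiv:2501.16639, 2025.
\bibitem{IS} Yu. Ingster and I. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem{Lee} H. Lee. Improved rates for prediction and identification of partially observed linear dynamical systems. ALT, 2022. arXiv:2011.10006.
\bibitem{OO} S. Oymak and N. Ozay. Non-asymptotic identification of LTI systems from a single trajectory. American Control Conference, 2019.
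\bibitem{Peller} V. Peller. \emph{Hankel Operators and Their Applications}. Springer, 2003.
\bibitem{SRD} T. Sarkar, A. Rakhlin and M. Dahleh. Finite time LTI system identification. \emph{J. Mach. Learn. Res.} 22, 2021.
\bibitem{SOF} Y. Sun, S. Oymak and M. Fazel. System identification via nuclear norm regularization. arXiv:2203.16673, 2022.
\bibitem{ZJP} F. Zheng, Y. Jedra and A. Proutiere. Minimal order recovery through rank-adaptive identification. arXiv:2506.08720, 2025.
\end{thebibliography}

\appendix
\section{Proofs of the main probabilistic results}\label{appA}

Let $\omega$ be a standard Gaussian vector and $x\ge1$. Besides Gaussian concentration of norms, we use the following inequalities.
\begin{itemize}
\item[(G1)] (Uniform Hanson--Wright; see \cite{Ad}.) For a bounded family of symmetric matrices, let $X=\sup_M|\omega^*M\omega-\tr M|$. With probability at least $1-ce^{-x}$,
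\[
X\lesssim\E X+\sqrt x\,\E\sup_M|M\omega|_2+x\sup_M\op M .
\]
For a single matrix, this gives $X\lesssim\sqrt x\hs M+x\op M$.
\item[(G2)] (\cite{CW}.) A nonzero, nonnegative polynomial $Q(\omega)$ of degree at most two satisfies $\mathbb P(Q\le t\,\E Q)\lesssim\sqrt t$.
\item[(G3)] (\cite[Theorem 1]{APS}.) Let $\mu_t$ be predictable, let $\beta_t$ be adapted and conditionally standard Gaussian, and let $V>0$ be constant. Put $Q=\sum\mu_t^2$. With probability at least $1-e^{-x}$,
\[
\Big(\sum\mu_t\beta_t\Big)^2\le(V+Q)\big(2x+\log(1+Q/V)\big).
\]
\end{itemize}

We also use a discretization. Suppose that the coefficients of $F$ are supported on $L$ consecutive integers. Bernstein's inequality for trigonometric polynomials and the usual net argument give
\begin{equation}\label{net}
\|F\|_\infty\le8\max_{z,a,b}\max\big\{|a^*\operatorname{Re}F(z)b|,\ |a^*\operatorname{Im}F(z)b|\big\}.
\end{equation}
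Here $z^{8L}=1$, and $a,b$ range over $1/4$-nets of the real unit spheres. There are at most $16L\,9^{p+r}$ terms.

\begin{lemma}\label{window}
Let $(Z,u)$ be jointly centred Gaussian, with the covariance operator of $Z$ at most $\kappa^2I$. Write $R_k=R_k^{(i)}(Z)$, and consider a finite set of lags.
\begin{itemize}
\item[(a)] We have $\sum_k\langle W_k,R_k\rangle=\omega^*M_W\omega$, where $M_W$ is symmetric, linear in $W$, and
\[
\hs{M_W}\le\frac{\kappa\|W\|_2}{\sqrt n},\qquad\op{M_W}\le\frac\kappa n\sum_k\op{W_k}.
\]
\item[(b)] Let real weights $|\pi_k|\le1$ be supported on $L$ consecutive lags, and let $x\ge p+r+\log L$. With probability at least $1-e^{-x}$,
\[
\Big\|\sum_k\pi_k(R_k-\E R_k)z^k\Big\|_\infty\lesssim\kappa\Big(\sqrt{\frac{Lx}n}+\frac{Lx}n\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The sum in (a) is $n^{-1}Z^*\mathbb Wu$, where $\mathbb W$ has block $W_{t'-t}$ in position $(t',t)$ for $t\in\cI_i$. We have $\hs{\mathbb W}\le\sqrt n\|W\|_2$ and $\op{\mathbb W}\le\sum_k\op{W_k}$. The vectors $Z$ and $u$ are images of a common $\omega$ under maps of norms at most $\kappa$ and $1$. Symmetrizing proves (a). For (b), apply (a) and (G1), with $cx$ in place of $x$, to each term of \eqref{net}, and take a union bound.
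\end{proof}

\begin{proof}[Proof of Theorem \ref{prob}]
We take $c_0\ge3$. The implied constants below do not depend on $c_0$. Choosing $x=c\ell_L$ with $c$ large makes a union bound over the terms of \eqref{net} cost at most $\delta/(100L^2)$, which is summable in $L$. For $L\le m$ we then have $Lx\lesssim n$.

\medskip\noindent\textit{Step 1: the preliminary fit.}
Let $g^\circ$ attain the minimum defining $\phi_m$, and put $Z^\circ=Y-g^\circ u$. The covariance of $Z^\circ$ is at most $\phi^2I$, and $\E R^{(i)}(Z^\circ)=g-g^\circ$. Let $\Xi=\sum_{|k|\le3m}R_k^{(1)}(u)z^k-I$. For $c_0$ large, Lemma \ref{window}(b) shows that, with probability at least $1-\delta/8$,
\[
\|V_mR^{(1)}(Z^\circ)\|_\infty\le4\phi,\qquad\|\Xi\|_\infty\le1/6 .
\]
Put $D=g^\circ-\tilde g$, so that $Z=Z^\circ+Du$. Since $R_k^{(1)}(Du)=\sum_jD_jR_{k-j}^{(1)}(u)$, we have $V_mR^{(1)}(Du)=D+V_m(D\Xi)$. By the optimality of $\tilde g$,
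\[
\tfrac12\|D\|_\infty\le\|V_mR^{(1)}(Du)\|_\infty\le2\|V_mR^{(1)}(Z^\circ)\|_\infty\le8\phi .
\]
Thus $\|D\|_\infty\le16\phi$, and $f:=g-\tilde g$ satisfies $\|f\|_\infty\le17\phi$. Note that $\hat g_k-g_k=\hat f_k-f_k$.

The polynomial $D$ depends only on data before time $n+2m$. For $t\ge2n$, $(Du)_t$ involves only inputs after time $2n-m\ge n+2m$, and these are independent of $D$. We may therefore bound any seminorm of $(\hat f_k-f_k)_k$ or of $(Z_t)_{t\ge2n}$ in two parts. We treat $Z^\circ$ unconditionally with $\kappa=\phi$, and $Du$ conditionally on $D$ with $\kappa=16\phi$. We call this \emph{splitting}.

\medskip\noindent\textit{Step 2: the threshold bounds the error.}
Fix $L\le m$, take $x=c\ell_L$, and let
\[
\Delta=\Big\|\sum_{k=0}^{2L-1}(\hat f_k-f_k)z^k\Big\|_\infty .
\]
Define $\psi$ as $\hat\psi_L$, with $f$ in place of $\hat f$. Then $\op{\hat H_L-H_L}\le\Delta$ and $|\psi-\hat\psi_L|\le\Delta$.

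In this step, condition on all of $\varepsilon$ and on $(u_t)_{t<2n}$, which fixes $f$. Fix a term of \eqref{net} for $\Delta$, and let $\pi_k$ be the corresponding real or imaginary part of $z^k$. For $t\in\cI_2$ put $\beta_t=b^*u_t$, and decompose
\[
\alpha_t:=\sum_{k=0}^{2L-1}\pi_ka^*Z_{t+k}=\mu_t+\chi_t,\qquad
\chi_t=\sum_{i=0}^{2L-1}\gamma_i^*u_{t+i},\qquad
\gamma_i=\sum_{k=i}^{2L-1}\pi_kf_{k-i}^*a .
\]
Then $\mu_t$ is an affine function of the inputs before time $t$. The chosen term is the absolute value of
\begin{equation}\label{two}
\frac1n\sum_t\mu_t\beta_t+\frac1n\sum_t(\chi_t\beta_t-\gamma_0^*b).
\end{equation}

By the definition of $\psi$, $\sum_i|\gamma_i|_2^2\le2L\psi^2$. The map $u\mapsto\chi$ therefore has Frobenius norm at most $\psi\sqrt{2nL}$ and operator norm at most $2L\psi$. Gaussian concentration and (G1) show that, outside an event of probability $ce^{-x}$, we have $|\chi|_2\lesssim\psi\sqrt{nL}$ and the second term of \eqref{two} is $O(\psi\sqrt{Lx/n})$.

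For the first term let $Q=\sum_t\mu_t^2$. If $\E Q=0$, the term vanishes. Otherwise take $V=e^{-2x}\E Q$. By (G2) and Markov's inequality, $V\le Q\le e^{3x}V$ outside an event of probability $ce^{-x}$. Then (G3) gives $|\sum_t\mu_t\beta_t|\lesssim\sqrt{xQ}$, at a further cost $e^{-x}$ in probability. By the definition of $\hat\sigma_L$,
\[
\sqrt Q\le|\alpha|_2+|\chi|_2\lesssim(\hat\sigma_L+\psi)\sqrt{nL}.
\]
A union bound now gives an absolute constant $c_2$ such that
\[
\Delta\le c_2(\hat\sigma_L+\psi)\sqrt{L\ell_L/n}\le c_2(\hat\sigma_L+\hat\psi_L+\Delta)\sqrt{L\ell_L/n}.
\]
Choose $c_0\ge4c_2^2$ and $c_1=2c_2$. Then $\Delta\le\hat\eta_L$, and also $\Delta\le(\hat\sigma_L+\psi)/2$.

\medskip\noindent\textit{Step 3: the size of the threshold.}
For a centred Gaussian signal with covariance at most $\kappa^2I$, the covariance of the corresponding vector $\alpha$ has trace at most $2Ln\kappa^2$ and norm at most $4L^2\kappa^2$. So $|\alpha|_2\lesssim\kappa\sqrt{nL}$ with probability at least $1-e^{-x}$. Splitting and a union bound over $z$ and $a$ give $\hat\sigma_L\lesssim\phi$. Moreover $\psi\le\|f\|_\infty\le17\phi$, and so $\hat\psi_L\le\psi+\Delta\lesssim\phi$. Summing the failure probabilities over $L$ proves (i).

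\medskip\noindent\textit{Step 4: the uniform bound in (ii).}
Since $n/T\ge2\log T$ and $n/T\ge2\log(n/T)$, we have $\rho^n\le1/n$. For $k\ge n$, $g_k$ is a coefficient of $g-g^\circ$. Hence $\tau\le\phi\sqrt p/n$ and $\|\sum_{k\ge n}\rho^kg_kz^k\|_\infty\le2T\phi/n$.

It remains to consider $E^\circ=\sum_{k<n}\rho^k(\hat f_k-f_k)z^k$. On the block $jT\le k<(j+1)T$ we have $\rho^k\le e^{-j}$. Apply splitting and Lemma \ref{window}(b) to this block with $x_j=c\ell_T+j$. Outside a further event of probability $\delta/8$,
\[
\|E^\circ\|_\infty\lesssim\phi\sum_{j\ge0}e^{-j}\Big(\sqrt{\frac{Tx_j}n}+\frac{Tx_j}n\Big)\lesssim\phi\sqrt{\frac{T\ell_T}n}.
\]

\medskip\noindent\textit{Step 5: the projection in (ii).}
By splitting, it suffices to treat one Gaussian signal with $\kappa\lesssim\phi$. Apply Lemma \ref{window}(a) to the weights $(\rho^kW_k)_{k<n}$, with $W$ in the unit sphere of $\cT$. This writes $X=\|P_\cT E^\circ\|_2$ as a supremum of the form in (G1), with
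\[
\hs M\le\kappa/\sqrt n,\qquad\op M\le\kappa\sqrt{2T}/n .
\]
Summing variances over an orthonormal basis of $\cT$ gives $\E X\le\kappa\sqrt{2q/n}$. A $1/2$-net of size $5^q$ and Gaussian concentration give
\[
\E\sup_M|M\omega|_2\lesssim\kappa/\sqrt n+\kappa\sqrt{qT}/n .
\]
Use (G1) with $x=\log(c/\delta)$. Since $Tx\lesssim n$, we obtain $X\lesssim\kappa\sqrt{(q+x)/n}$ outside an event of probability $\delta/16$. Adding the two parts and the tail $\tau$ completes the proof.
\end{proof}

\section{Proofs of the lower bounds}\label{appB}

\begin{proof}[Proof of Theorem \ref{lower}(i)]
We use the second moment method \cite{IS}. Put $\Lambda=N\xi^2/(T\nu^2)$. We may assume $\Lambda\le\ell_T$, since otherwise the claim holds.

Let $\mathcal J_0$ be the set of integers $|j|\le d/2$, with $0$ removed if $d$ is even. Let $\mathcal J$ be the set of integers $T/4<j<T/2$; it has at least $T/8$ elements. With $\rho=e^{-1/T}$ and coordinate vectors $\mathbf e_i$, define
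\[
g_k^0=\frac{e^2\xi}T\rho^k\sum_{j\in\mathcal J_0}e^{2\pi ijk/T}\,\mathbf e_1\mathbf e_1^*,\qquad
\Delta_k=\frac{2e^2\xi}T\rho^k\cos(2\pi jk/T)\,ab^* .
\]
In $\Delta$, the index $j\in\mathcal J$ and the unit vectors $a\in\mathbb R^p$, $b\in\mathbb R^r$ are independent and uniform.

The Fourier vectors of length $T$ are orthogonal, and $\rho^k\ge1/e$ for $k<T$. So $g^0$ and $g^0+\Delta$ have orders $d$ and $d+2$, and both have $\xi_T\ge\xi$. Their supremum norms are $O(T\xi)$, so they belong to the class when $c'$ is small. Also $\|\Delta\|_\infty\lesssim\xi$ and $\|\Delta\|_2^2\lesssim\xi^2/T$.

Let $\mathsf R$ be the likelihood ratio of the mixture of the systems $g^0+\Delta$ with respect to $g^0$. Let $\Delta'$ be an independent copy of $\Delta$. Integrating out the output noise gives
\[
\E_0\mathsf R^2=\E\exp\Big(\nu^{-2}\sum_{t<N}\langle(\Delta u)_t,(\Delta'u)_t\rangle\Big)=\E\exp(u^*Mu),
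\]
where $M$ is symmetric, $\op M\lesssim\xi^2/\nu^2$ and $\hs M^2\lesssim\Lambda\xi^2/\nu^2$. For small $c'$ we have $\op M\le1/4$, and
\[
\E_u\exp(u^*Mu)\le\exp(\tr M+2\hs M^2)\le2\exp(\tr M).
\]
The Cauchy--Schwarz inequality on the event $\{\hat d=d+2\}$ gives $(1-\delta)^2\le\delta\,\E_0\mathsf R^2$. Therefore
\begin{equation}\label{second}
\mathcal X:=\E\exp(\tr M)\ge\frac3{8\delta}\ge3 .
\end{equation}

Now $\tr M=\kappa_{jj'}\langle a,a'\rangle\langle b,b'\rangle$, where
\[
\kappa_{jj'}=\frac{4e^4\xi^2}{T^2\nu^2}\sum_{k<N}(N-k)\rho^{2k}\cos\frac{2\pi jk}T\cos\frac{2\pi j'k}T .
\]
Summation by parts gives $|\sum_{k<N}(N-k)\rho^{2k}\cos(ky)|\le N/|\sin(y/2)|$, and this sum is also at most $2NT$ in absolute value. Apply these bounds with $y=2\pi(j\pm j')/T$, noting that $|j-j'|\le T-j-j'\le T/2$. We obtain $|\kappa_{jj'}|\le c\Lambda/(1+|j-j'|)$. Consequently,
\[
\mathcal X\le e^{c\Lambda},\qquad
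\mathcal X\le1+ce^{c\Lambda}\frac{\log T}T,\qquad
\mathcal X\le\Big(1-\frac{c^2\Lambda^2}{pr}\Big)^{-1/2}\ \text{ if }c\Lambda<\sqrt{pr}.
\]
The second bound uses $e^{ty}\le1+ye^t$ for $y\in[0,1]$. The third uses that $\sqrt r\langle b,b'\rangle$ and $\sqrt p\langle a,a'\rangle$ are independent and $1$-sub-Gaussian.

Compare these bounds with \eqref{second}. The first gives $\Lambda\gtrsim\log(1/\delta)$. The first two give $\Lambda\gtrsim\log T$. The third gives $\Lambda\gtrsim\sqrt{pr}$. Together they prove (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(ii)]
Rescaling the output reduces the claim to $\xi=1$. Suppose that $r\ge p$, so that $r\ge2$; otherwise transpose the systems below. Put
\[
q=d(r-1)\ge d(p+r)/4,\qquad\alpha^2=\nu^2\big(q+\log(1/\delta)\big)/N .
\]
For $X\in\mathbb R^{d\times(r-1)}$ with $\hs X\le\alpha$, consider
\[
A=\sum_{i<d}\mathbf e_i\mathbf e_{i+1}^*,\qquad B=[\mathbf e_d,X],\qquad C=\mathbf e_1\mathbf e_1^* .
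\]
Then $\cO_T^*\cO_T=I$ and $I\preceq\cC_T\cC_T^*\preceq(1+d\alpha^2)I$, while $\|g\|_\infty\le1+\sqrt d\,\alpha$. For large $N$ these systems belong to the class, and the singular values of their balancing transformations are uniformly close to $1$.

Let $\hat X$ consist of the last $r-1$ columns of the matrix with rows $\mathbf e_1^*\hat C\hat A^k\hat B$, $k<d$. It does not depend on the coordinates of $\hat\cM$. Suppose that $\mathcal L_1(\hat\cM,\bar\cM_T)<\alpha/100$. For large $N$, some $(\tilde A,\tilde B,\tilde C)$ similar to $\hat\cM$ is then within total Frobenius distance $\alpha/50$ of $(A,B,C)$. By continuity, the matrix $O$ with rows $\mathbf e_1^*\tilde C\tilde A^k$, $k<d$, satisfies $\op{O-I}\le1/100$ once $\alpha$ is small enough in terms of $d$. Since $\hat X$ consists of the last columns of $O\tilde B$,
\[
\hs{\hat X-X}\le\frac\alpha{100}+\frac{101}{100}\cdot\frac\alpha{50}<\frac\alpha{20}.
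\]

Assume that this happens with probability at least $1-\delta$ for every $X$. Take a maximal $\alpha/10$-separated subset of the ball that contains $0$. By volume comparison it has at least $10^q$ points, and hence at least $9^q$ nonzero ones. The events $\{\hs{\hat X-X}<\alpha/20\}$ are disjoint over this set. So for some $X\ne0$, the event has probability at most $\delta9^{-q}$ under $\mathbb P_0$ and at least $1-\delta$ under $\mathbb P_X$. By data processing,
\[
\mathrm{KL}(\mathbb P_X\|\mathbb P_0)\ge\tfrac78\big(q\log9+\log(1/\delta)\big)-\log2>\tfrac12\big(q+\log(1/\delta)\big).
\]
Conditioning on the inputs gives $\mathrm{KL}(\mathbb P_X\|\mathbb P_0)\le N\alpha^2/(2\nu^2)=\frac12(q+\log(1/\delta))$, a contradiction. Hence, for some $X$, the loss is at least $\alpha/100$ with probability greater than $\delta$.
\end{proof}

\end{document}
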